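\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbf{A}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\Gm{\mathbf{G}_m}
\def\OO{\mathcal{O}}
\def\Qbar{\overline{\Q}}
\def\Zbar{\overline{\Z}}
\def\GL{\mathrm{GL}}
\def\Gal{\mathrm{Gal}}
\def\rec{\mathrm{rec}}
\def\cp{\mathrm{cp}}
\def\g{\mathfrak{g}}
\def\LG{{}^{L}G}
\def\rbar{\overline{r}}
\def\rhobar{\overline{\rho}}

\begin{document}

\title[Compatible systems with monodromy group $E_6$]{A Short Construction of Compatible Systems with Monodromy Group $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
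\maketitle

\section{Introduction}

Which exceptional groups occur as monodromy groups in the cohomology of varieties over number fields? The question goes back to Serre~\cite{SerreMotives}. Dettweiler and Reiter~\cite{DR} realized $G_2$, and Yun~\cite{Yun} realized $G_2$, $E_7$ and $E_8$. For $E_6$, Patrikis~\cite{Patrikis} found individual $p$-adic representations that are geometric in the sense of Fontaine and Mazur. Boxer, Calegari, Emerton, Levin, Madapusi Pera and Patrikis~\cite{BCE} then obtained a potentially automorphic, motivic compatible system over every CM field. This paper gives a simpler proof of their theorem. The proof also shows that the system is automorphic over the given field itself.

\begin{theorem}\label{main}
Let $F$ be a totally imaginary CM field with maximal totally real subfield $F^+$. Let $G$ be the simply connected group of type $E_6$, embedded in $\GL_{27}$ by a minuscule representation. There are a number field $M$ and a strongly compatible system
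\[
r_\lambda\colon G_F\to G(\overline M_\lambda)\subset\GL_{27}(\overline M_\lambda)
\]
with the following properties.
\begin{enumerate}
\item For every $\lambda$, the image of $r_\lambda$ is Zariski dense in $G$.
\item The system is attached to a cuspidal automorphic representation of $\GL_{27}(\A_F)$.
\item There are a smooth projective variety $X/F$ and integers $i,j$ such that every $r_\lambda$ is a $G_F$-subrepresentation of $H^i(X_{\overline F},\Qbar_l(j))$, where $\lambda\mid l$.
\end{enumerate}
\end{theorem}

We keep the plan of~\cite{BCE}. One builds a mod~$p$ representation from a Sylow $3$-subgroup of the Weyl group. One lifts it by the method of Khare and Wintenberger~\cite{KW}, with general Hodge--Tate weights and two Steinberg primes, and finds the lift in cohomology using Shin's work. Each of these steps becomes simpler.

\emph{The residual representation} is the reduction of one Artin representation by signed permutation matrices. Such matrices commute with $g\mapsto{}^tg^{-1}$, which gives oddness, and the $2$-torsion of the torus already separates the $27$ weights, which gives irreducibility. We prescribe no local behaviour at finite places. The refined Scholz--Reichardt theorem of~\cite{BCE}, the splitting of the normalizer of the torus, and the twist by a cocycle with prescribed restrictions are therefore not needed.

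\emph{The lift} uses only the ordinary automorphy lifting theorems. As in~\cite{CHT}, a residual representation induced from a character is automorphic to begin with. So we use neither potential automorphy nor the Brauer induction argument for compatible systems, and away from $p$ we do not match components of lifting rings for $G$ and $\GL_{27}$.

\emph{The monodromy groups}, at $p$ and at all other primes, are determined by a count of roots (Lemma~\ref{roots}). This replaces the classification of subgroups containing a regular unipotent element, the Larsen--Pink classification of representations with a given formal character, and the case analysis of small representations in~\cite[\S4]{BCE}.

\emph{The passage to cohomology} needs no computation of automorphic multiplicities.

\begin{remark}\textbf{What is quoted.}
Beyond standard facts on automorphic forms and their Galois representations, we quote a dimension bound for deformation rings (Theorem~\ref{dimension}), the ordinary lifting theorems for $\GL_n$ (Theorem~\ref{ordinary}), and Shin's theorem (Theorem~\ref{shin}). The proof in~\cite{BCE} quotes a counterpart of each. We take the dimension bound in the form of Bellovin and Gee, which allows singular local rings. Their results were used in Khare--Wintenberger arguments for spin groups in~\cite{PT,Tang}.
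\end{remark}

\begin{remark}\textbf{Other approaches.}
Fakhruddin, Khare and Patrikis~\cite{FKP} construct lifts with open image at a single prime in great generality. A general theorem on the $\lambda$-independence of monodromy groups has also been announced (see the end of~\cite[\S1]{Lee}). We use neither result. Kr\"amer, Litt and Maculan~\cite{KLM} obtain $E_6$-motives from cubic threefolds. Theirs lie in the cohomology of surfaces, so they have repeated Hodge--Tate weights and the automorphy theorems used here do not apply to them.
\end{remark}

\subsection*{Conventions}
We write $c$ for complex conjugation and $\epsilon$ for the $p$-adic cyclotomic character. RACSDC means regular algebraic, conjugate self-dual and cuspidal. To a RACSDC representation $\pi$ of $\GL_{27}(\A_F)$ and an isomorphism $\iota\colon\Qbar_l\to\C$ is attached a semisimple representation $r_\iota(\pi)$ of $G_F$ with
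\begin{equation}\label{lgc}
\iota\,\mathrm{WD}(r_\iota(\pi)|_{G_{F_v}})^{\mathrm{F\text{-}ss}}\cong\rec(\pi_v)\qquad(v\nmid l),
\end{equation}
and these Weil--Deligne representations are pure of weight zero (\cite{Shin,Caraiani}; see \cite[Theorem~2.1.1]{BLGGT}). In the normalization of~\cite{BLGGT}, $r_\iota(\pi)$ is attached to $\pi\otimes|\det|^{13}$. The $r_\iota(\pi)$ form a strictly pure compatible system over a number field $M$ \cite[\S5.1]{BLGGT}. As in~\cite{BCE}, this is the meaning of strong compatibility.

A representation of $G_{\Q_p}$ is \emph{ordinary with weights} $h_1>\dots>h_{27}$ if it is conjugate to an upper triangular one whose diagonal characters agree with $\epsilon^{h_1},\dots,\epsilon^{h_{27}}$ on inertia. This is called ss-ordinary in~\cite[\S1.4]{BLGGT}. When $p$ splits completely in $F$, a representation of $G_F$ is ordinary if it is so at every place above $p$.

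\section{The residual representation}

Let $T$ be a maximal torus of $G$, with roots $\Phi$, simple roots $\alpha_1,\dots,\alpha_6$, and Weyl group $W$. Normalize the invariant inner product so that $(\alpha,\alpha)=2$ for roots. Then $X^*(T)$ is the weight lattice $\Lambda$, and $X_*(T)$ is the root lattice $\Lambda_0$. The lattice $\Lambda_0$ is even, it has index $3$ in $\Lambda$, and its vectors of norm $2$ are the roots. The weights of our minuscule representation form one $W$-orbit $\Sigma$ of $27$ vectors of norm $4/3$. For each $\mu\in\Sigma$,
\begin{equation}\label{sixteen}
|(\mu,\alpha)|=1\text{ for $16$ of the $36$ pairs $\pm\alpha$ of roots, and $(\mu,\alpha)=0$ for the rest.}
\end{equation}
(The roots orthogonal to $\mu$ form a system of type $D_5$.)

We use the standard model of the representation over $\Q$ (see~\cite{Geck}). It has a basis of weight vectors $x_\mu$, $\mu\in\Sigma$, on which the Chevalley generators act by $e_ix_\mu=x_{\mu+\alpha_i}$ and $f_ix_\mu=x_{\mu-\alpha_i}$, where $x_\nu=0$ for $\nu\notin\Sigma$. Since $f_i={}^te_i$, the involution $\theta(g)={}^tg^{-1}$ preserves $G$. Put $\LG=G\rtimes\langle\theta\rangle$.

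The elements $\exp(e_i)\exp(-f_i)\exp(e_i)$ are signed permutation matrices lifting the simple reflections. Together with $T[2]\cong\F_2^6$ they generate a group $\widetilde W$ of signed permutation matrices, the Tits group, which is an extension of $W$ by $T[2]$.

\begin{df}
Let $P$ be a Sylow $3$-subgroup of $\widetilde W$, and let $\Gamma=T[2]\rtimes P$.
\end{df}

\begin{lemma}\label{group}
The group $\Gamma$ commutes with $\theta$, is transitive on $\Sigma$, and acts irreducibly on $k^{27}$ for every field $k$ of characteristic different from $2$.
\end{lemma}

\begin{proof}
Signed permutation matrices are fixed by $\theta$. For $\mu\in\Sigma$, the index $[\widetilde W:P_\mu]=[\widetilde W:P][P:P_\mu]$ is divisible by $[\widetilde W:\widetilde W_\mu]=27$. So $27$ divides $[P:P_\mu]$, and $P$ is transitive.

If two weights $\mu\neq\nu$ agreed on $T[2]$, then $\mu-\nu$ would lie in $\Lambda_0\cap2\Lambda=2\Lambda_0$ and have norm at least $8$. But its norm is at most $16/3$. Hence every $T[2]$-stable subspace is spanned by basis vectors, and irreducibility follows from transitivity.
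\end{proof}

\begin{lemma}\label{field}
There is a totally real Galois extension $L^+/F^+$ with group $\Gamma$.
\end{lemma}

\begin{proof}
By the Scholz--Reichardt theorem \cite[Theorem~2.1.1]{SerreTopics}, every finite $3$-group is a Galois group over $\Q$. Applying this to $P^m$ gives $m$ extensions with group $P$, any two of which meet in $\Q$. They are totally real because $|P|$ is odd. If $m$ exceeds the number of subfields of $F^+$, one of them meets $F^+$ in $\Q$. We obtain a totally real extension $K_0/F^+$ with group $P$.

Choose six finite places $v_i$ of $F^+$ that split completely in $K_0$, and a place $w_i$ of $K_0$ above each. Choose totally positive $a_i\in K_0$ with valuation $1$ at $w_i$ and valuation $0$ at all other places above $v_1,\dots,v_6$. The conjugates of the $a_i$ under $P$ are independent modulo squares. Their square roots therefore generate a totally real Galois extension of $F^+$ whose group is an extension of $P$ by $\F_2[P]^6$. This group is $\F_2[P]^6\rtimes P$, because the orders are coprime, and it surjects onto $T[2]\rtimes P$.
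\end{proof}

Let $L=L^+F$. We obtain a homomorphism
\[
\sigma\colon G_{F^+}\to\Gal(L^+/F^+)\times\Gal(F/F^+)=\Gamma\times\langle\theta\rangle\subset\LG(\Q)
\]
which sends every complex conjugation to $\theta$. Now fix:
\begin{itemize}
\item a prime $p>56$ that splits completely in $L$, large enough that the closure of $G$ in $\GL_{27}$ over $\Z_p$ is split semisimple, and an isomorphism $\iota_p\colon\Qbar_p\to\C$;
\item two primes $q_1\neq q_2$ that split completely in $L(\zeta_p)$;
\item the set $S$ of finite places of $F^+$ that divide $pq_1q_2$ or ramify in $L$;
\item the ring of integers $\OO$ of a large finite extension of $\Q_p$, with residue field $k$.
\end{itemize}
Let $\rhobar\colon G_{F^+}\to\LG(k)$ be the reduction of $\sigma$. It is trivial at the places above $pq_1q_2$. Let $\rbar\colon G_F\to\GL_{27}(k)$ be its restriction, and write $\g$ for the Lie algebra of $G$.

\begin{prop}\label{seed}\leavevmode
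\begin{enumerate}
\item Each complex conjugation fixes a subspace of $\g_k$ of dimension exactly $36$.
\item The restriction $\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible, and $H^0(G_{F^+},\g_k)=H^0(G_{F^+},\g_k^*(1))=0$.
\item There is a RACSDC representation $\pi_0$ of $\GL_{27}(\A_F)$, unramified above $p$ and outside $S$, such that $r_{\iota_p}(\pi_0)$ is an ordinary lift of $\rbar$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The involution $\theta$ acts by $-1$ on $\mathrm{Lie}(T)$ and exchanges opposite root spaces.

(2) Comparing ramification at $p$ gives $L\cap F(\zeta_p)=F$. So $G_{F(\zeta_p)}$ has image $\Gamma$, and Lemma~\ref{group} applies. By Schur's lemma $\g_k^\Gamma$ consists of scalars of trace zero, so it vanishes. Since $p\nmid|\Gamma|$, the dual $\g_k^*$ has no $\Gamma$-invariants either.

(3) Fix $\mu\in\Sigma$. Let $K^+\subset L^+$ be the fixed field of its stabilizer $\Gamma_\mu$, and let $K=K^+F$. Then $\sigma|_{G_F}=\mathrm{Ind}_K^F\chi$, where $\chi$ is the $\{\pm1\}$-valued character on $x_\mu$. As $\chi$ extends to $G_{K^+}$, we have $\chi^c=\chi^{-1}$. As $\Gamma_\mu$ contains $T[2]$ and $P$ is a $3$-group, $K/F$ is a tower of three cyclic cubic extensions.

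The field $K$ is CM. So it has an algebraic Hecke character $\psi_0$ whose infinity type $(n_\tau)_{\tau\colon K\to\C}$ consists of distinct integers with $n_{\tau c}=-n_\tau$. Choose $m\geq1$ such that $\psi=(\psi_0/\psi_0^c)^m$ is unramified and its $p$-adic realization has trivial reduction. Then $s=\mathrm{Ind}_K^F(\chi\psi_{\iota_p})$ lifts $\rbar$, and in particular is irreducible. At each place above $p$ it is a sum of $27$ crystalline characters of $G_{\Q_p}$ with distinct weights, so it is ordinary.

Three applications of cyclic automorphic induction \cite[Chapter~3, \S6]{AC} turn $\chi\psi$ into an automorphic representation $\pi_0$ corresponding to $s$. Since $s$ is irreducible, the representation being induced is never Galois invariant, so $\pi_0$ is cuspidal. It is conjugate self-dual because $\chi\psi$ is. Its parameter at each infinite place is a sum of distinct integral powers of $z/\bar z$, and $27$ is odd, so it is regular algebraic. It is unramified wherever $L/F$ is.
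\end{proof}

\section{Lifting the representation}

We first state the two results that drive the Khare--Wintenberger argument, in the cases we need. The first is a dimension count based on Poitou--Tate duality. On its own it produces no lift to characteristic zero.

\begin{theorem}[Balaji, Bellovin--Gee {\cite[\S3.3 and Proposition~4.2.6]{BG}}]\label{dimension}
Let $\rhobar\colon G_{F^+}\to\LG(k)$ be unramified at finite places outside $S$. Assume that $\g_k$ and $\g_k^*(1)$ have no invariants, and that the fixed space of each complex conjugation in $\g_k$ has dimension $36$. For $v\in S$, let the domain $R_v$ be the closure of an irreducible component of the generic fibre of
\begin{itemize}
\item the lifting ring of $\rhobar|_{G_{F^+_v}}$, if $v\nmid p$;
\item the crystalline lifting ring with a fixed regular Hodge--Tate cocharacter, if $v\mid p$.
\end{itemize}
Then the universal ring for deformations that are unramified outside $S$ and of type $R_v$ at each $v\in S$ has Krull dimension at least one.
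\end{theorem}

For the second, let $\mathcal G_{27}=(\GL_{27}\times\GL_1)\rtimes\{1,\jmath\}$ be the group of~\cite{CHT}, in which $\jmath(g,a)\jmath^{-1}=(a\,{}^tg^{-1},a)$. Its multiplier character sends $(g,a)$ to $a$ and $\jmath$ to $-1$. We embed $\LG$ in $\mathcal G_{27}$ by $g\mapsto(g,1)$ and $\theta\mapsto\jmath$. Every deformation of $\rhobar$ then has multiplier $\delta$, the quadratic character of $F/F^+$.

\begin{theorem}[Geraghty, Thorne]\label{ordinary}
Let $F$ be any imaginary CM field in which $p>56$ splits completely. Let $\pi_0$ be a RACSDC representation of $\GL_{27}(\A_F)$, unramified above $p$. Assume that $r_{\iota_p}(\pi_0)$ is ordinary and that its reduction $\rbar$ is absolutely irreducible on $G_{F(\zeta_p)}$.
\begin{enumerate}
\item Every finitely ramified ordinary lift $r$ of $\rbar$ with $r^c\cong r^\vee$ is isomorphic to $r_{\iota_p}(\pi)$ for a RACSDC representation $\pi$ of $\GL_{27}(\A_F)$.
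\item Let $S$ be a finite set of places of $F^+$, all split in $F$, which contains those above $p$ and outside which $\pi_0$ is unramified. For each $v\mid p$ choose a place $\tilde v$ of $F$ above it and $27$ distinct weights. Extend $\rbar$ to $G_{F^+}\to\mathcal G_{27}(k)$ with multiplier $\delta$. Then the universal ring for deformations with multiplier $\delta$ that are unramified outside $S$ and ordinary with the chosen weights at each $\tilde v$ is a finite $\OO$-module.
\end{enumerate}
\end{theorem}

These are \cite[Theorems~9.1 and~10.2]{Thorne}, which build on~\cite{Geraghty}; see also \cite[\S2.4]{BLGGT}. The hypotheses imply that $\pi_0$ is $\iota_p$-ordinary and that $\rbar(G_{F(\zeta_p)})$ is adequate \cite[\S2.1]{BLGGT}. In~(2), the condition at $\tilde v$ is given by the reduced $p$-torsion-free quotient of the lifting ring whose $\Qbar_p$-points are the ordinary lifts with the chosen weights. No condition is imposed at the other places of $S$.

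We next choose the Hodge--Tate cocharacter.

\begin{lemma}\label{generic}
There is $\xi\in(p-1)X_*(T)$ such that the integers $(\mu,\xi)$, $\mu\in\Sigma$, are distinct, and no connected semisimple subgroup of $\GL_{27}(\C)$ of rank less than $6$ contains $\xi(\Gm)$.
\end{lemma}

\begin{proof}
There are finitely many connected semisimple groups of rank less than $6$, and each has finitely many representations of dimension $27$. So only finitely many subtori of the diagonal torus $D\subset\GL_{27}$ are maximal tori of such subgroups. Since $X_*(T)$ has rank $6$, we can choose $\xi$ outside their cocharacter lattices and with the $(\mu,\xi)$ distinct. The latter condition forces every torus containing $\xi(\Gm)$ to lie in $D$, so $\xi$ is as required.
\end{proof}

Every root is a difference of two weights, so $\xi$ is regular. Let $e=\sum e_i$, and let $\eta$ be half the sum of the positive roots. Both $2\eta$ and $3\eta$ lie in $\Lambda_0$, so $\eta$ is a cocharacter of $T$, and $\mathrm{Ad}(\eta(t))e=te$. For $v\in S$ define a lift $\rho_v$ of $\rhobar|_{G_{F_v^+}}$ as follows.
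\begin{itemize}
\item If $v\mid p$, let $\rho_v=\xi\circ\epsilon$.
\item If $v\mid q_i$, let $\rho_v(g)=\exp(p\kappa(g)e)\,\eta(\epsilon(g))$, where $\kappa\colon G_{\Q_{q_i}}\to\Z_p(1)\cong\Z_p$ is a Kummer cocycle of $q_i$. This is the Steinberg parameter.
\item Otherwise, let $\rho_v=\sigma|_{G_{F^+_v}}$.
\end{itemize}
The first two have trivial reduction, because $p-1$ divides $\xi$ and $q_i\equiv1\bmod p$. Let $R_v$ be any component as in Theorem~\ref{dimension} that passes through $\rho_v$.

\begin{lemma}\label{local}
Let $\rho'$ be a $\Zbar_p$-point of $R_v$.
\begin{enumerate}
\item If $v\mid p$, then $\rho'$, viewed in $\GL_{27}$, is ordinary with weights $(\mu,\xi)$, $\mu\in\Sigma$.
\item If $v\mid q_i$, then the image under $\rho'$ of any lift of arithmetic Frobenius has the eigenvalue $q_i^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The generic fibre of a crystalline lifting ring for $\GL_{27}$ is regular~\cite{Kisin}, and its ordinary locus is a union of irreducible components (\cite{Geraghty}; see \cite[\S1.4]{BLGGT}). This locus is therefore open and closed. The connected scheme $\mathrm{Spec}\,R_v[1/p]$ maps into it, because the point $\rho_v$ does.

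(2) Let $G_{\Q_{q_i}}$ act on $\g_{\Q_p}\cong\g_{\Q_p}^*$ through $\rho_v$. The inertia invariants are $\ker(\mathrm{ad}\,e)=\bigoplus\epsilon^m$, where $m$ runs over the exponents $1,4,5,7,8,11$. So neither $\g_{\Q_p}$ nor $\g_{\Q_p}(1)$ has invariants. Local duality and the Euler characteristic formula give $H^1(G_{\Q_{q_i}},\g_{\Q_p})=0$. Hence every lift of $\rho_v$ to an Artinian local $\OO[1/p]$-algebra is conjugate to the constant one.

Characteristic polynomials are thus constant over the completion of $R_v[1/p]$ at $\rho_v$. The domain $R_v$ embeds in this completion, so $\rho'$ and $\rho_v$ have the same characteristic polynomials. Finally, the highest weight $\mu$ has $(\mu,\eta)=8$ by~\eqref{sixteen}.
\end{proof}

\begin{theorem}\label{lift}
There is a RACSDC representation $\pi$ of $\GL_{27}(\A_F)$ such that:
\begin{enumerate}
\item $r_{\iota_p}(\pi)$ is irreducible and, in a suitable basis, takes values in $G(\Qbar_p)$;
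\item $r_{\iota_p}(\pi)$ is ordinary with weights $(\mu,\xi)$, $\mu\in\Sigma$, at some place above $p$;
\item for $i=1,2$ and some place $v\mid q_i$, the monodromy operator $N$ of $\rec(\pi_v)$ satisfies $N^{16}\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be the deformation ring of $\rhobar$ with the local conditions $R_v$. By Proposition~\ref{seed} and Theorem~\ref{dimension}, $\dim R\geq1$. We show that $R$ is finite over $\OO$.

Write $F=F^+(\sqrt{d_0})$, and choose a totally positive $d\in F^+$ such that $d/d_0$ is a square in $F_v^+$ for all $v\in S$. Put $F_1^+=F^+(\sqrt d)$ and $F_1=FF_1^+$. All places above $S$ split in $F_1/F_1^+$, and $p$ splits completely in $F_1$. Since $27$ is odd and $[F_1:F]\leq2$, the representation $\rbar$ stays absolutely irreducible over $F_1(\zeta_p)$, and the base change of $\pi_0$ to $F_1$ is cuspidal.

Apply Theorem~\ref{ordinary}(2) over $F_1$, with the places above $S$ and the weights $(\mu,\xi)$. For $v\mid p$, our decomposition group $G_{F_v^+}\subset G_F$ singles out a place of $F$, and we choose the places of $F_1$ above it. We obtain a finite $\OO$-algebra $R_1$. By Lemma~\ref{local}(1), and because the $R_v$ are reduced and $p$-torsion-free, restriction to $G_{F_1^+}$ followed by $\LG\subset\mathcal G_{27}$ defines a map $R_1\to R$. On tangent spaces it is induced by
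\[
H^1(G_{F^+},\g_k)\to H^1(G_{F^+},\mathfrak{gl}_{27,k})\to H^1(G_{F_1^+},\mathfrak{gl}_{27,k}).
\]
The first arrow is injective because the image of $\rhobar$ has order prime to $p$, so that $\g_k$ is a direct summand. The second is injective because $p$ is odd. Hence $R_1\to R$ is surjective, and $R$ is finite.

A finite $\OO$-algebra of positive dimension has a $\Zbar_p$-point. Let $\rho$ be the corresponding lift, and let $r=\rho|_{G_F}$. Then $r$ is irreducible, takes values in $G$, and satisfies $r^c\cong r^\vee$. It is ordinary by Lemma~\ref{local}(1) and this duality. Theorem~\ref{ordinary}(1), applied over $F$, gives $\pi$ with $r\cong r_{\iota_p}(\pi)$. This proves (1) and (2).

By Lemma~\ref{local}(2) and~\eqref{lgc}, at some $v\mid q_i$ the representation $\rec(\pi_v)$ has a non-zero part of weight $-16$. Purity says that $N^{16}$ maps the part of weight $16$ isomorphically onto it. This proves~(3).
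\end{proof}

\section{The image at every prime}

In this section all algebraic groups are over $\C$.

\begin{lemma}\label{roots}
Let $H\subset\GL_{27}$ be a connected reductive group with maximal torus $T$. If $\mathrm{Lie}(H)$ contains a nilpotent matrix $N$ with $N^{16}\neq0$, then $H$ is conjugate to $G$.
\end{lemma}

\begin{proof}
We first show that the root system $\Phi_H$ lies in $\Phi$. The quadratic form $\sum_{\mu\in\Sigma}(\mu,x)^2$ on $X_*(T)$ is invariant under the normalizer of $T$ in $\GL_{27}$. (The use of this form goes back to~\cite{LP90}; compare \cite[\S3]{Lee} for half-spin representations.) Being $W$-invariant, it is a positive multiple of $(x,x)$. So the reflections of $H$ are orthogonal, and each $\beta\in\Phi_H$ has coroot $\beta^\vee=2\beta/(\beta,\beta)$. Now $\beta\in\Lambda_0$ because it is a difference of two weights, and $\beta^\vee\in\Lambda_0$ because it is a cocharacter. Their norms are positive even integers with product $4$. Hence $(\beta,\beta)=2$, and $\beta\in\Phi$.

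Choose positive roots $\Phi_H^+$ and let $h$ be their sum, so that $(\beta,h)\geq2$ for all $\beta\in\Phi_H^+$. After conjugation in $H$, the matrix $N$ lies in the sum of the positive root spaces. As $N^{16}\neq0$, two of the integers $(\mu,h)$, $\mu\in\Sigma$, differ by at least $32$. So some $\mu\in\Sigma$ satisfies
\[
\Bigl|\sum_{\beta\in\Phi_H^+}(\mu,\beta)\Bigr|\geq16.
\]
By~\eqref{sixteen}, $\Phi_H$ must contain every root not orthogonal to $\mu$.

These roots span $\Lambda\otimes\Q$. Indeed, for a base of $\Phi$ in which $\mu$ is a fundamental weight, they include the sum of the simple roots along each path in the Dynkin diagram starting at the node of $\mu$. So if $\alpha\in\Phi$ is orthogonal to $\mu$, one of them, say $\beta$, has $(\alpha,\beta)=-1$. Then $\alpha+\beta$ is another of them, and $\alpha=s_\beta(\alpha+\beta)\in\Phi_H$.

Thus $H$ and $G$ have the same root datum, and there is an isomorphism $G\to H$ that is the identity on $T$. The two resulting $27$-dimensional representations of $G$ have the same character, so they are equivalent.
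\end{proof}

Let $\pi$ be as in Theorem~\ref{lift}. For $\iota\colon\Qbar_l\to\C$, let $H_\iota$ be the Zariski closure of $\iota\,r_\iota(\pi)(G_F)$. It is reductive, since $r_\iota(\pi)$ is semisimple.

\begin{prop}\label{dense}
For every $l$ and $\iota$, the group $H_\iota$ is conjugate to $G$.
\end{prop}

\begin{proof}
One of $q_1,q_2$ differs from $l$. So by~\eqref{lgc} and Theorem~\ref{lift}(3), $\mathrm{Lie}(H_\iota)$ contains a nilpotent $N$ with $N^{16}\neq0$.

Consider first $H=H_{\iota_p}\subset G$, which acts irreducibly. By Clifford's theorem, $\C^{27}$ is a direct sum of irreducible $H^\circ$-modules of one dimension. This dimension divides $27$, and it is at least $17$ because $N$ preserves the summands. So $H^\circ$ is irreducible. Its centre then consists of scalars of determinant one, so $H^\circ$ is semisimple. By Theorem~\ref{lift}(2), the Zariski closure of an inertia group above $p$ is a triangularizable group whose maximal tori are conjugate to $\xi(\Gm)$. By Lemma~\ref{generic}, $H^\circ$ has rank $6$, so it contains a maximal torus of $G$. Lemma~\ref{roots} now gives $H=G$.

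For general $\iota$ we use an argument of Serre (see \cite[\S6]{LP92}). Let $\cp\colon\GL_{27}\to D/S_{27}$ be the characteristic polynomial map. For each finite extension $F'/F$, the \v{C}ebotarev theorem shows that the Zariski closure of $\cp(\iota\,r_\iota(\pi)(G_{F'}))$ is independent of $\iota$. Since $H_{\iota_p}=G$ is connected, this closure is $\cp(T)$ for every $F'$. Therefore
\[
\cp(H_\iota)=\cp(H_\iota^\circ)=\cp(T).
\]
Conjugate a maximal torus $T_\iota$ of $H_\iota^\circ$ into $D$. The equality $\cp(T_\iota)=\cp(T)$ says that $\bigcup_w wT_\iota=\bigcup_w wT$, with $w$ running over $S_{27}$. So $T_\iota$ is conjugate to $T$, and by Lemma~\ref{roots} we may assume that $H_\iota^\circ=G$.

Outer automorphisms of $G$ exchange its two minuscule representations, so $H_\iota$ acts on $G$ by inner automorphisms. By Schur's lemma, $H_\iota$ is generated by $G$ and scalar matrices. A scalar matrix whose characteristic polynomial lies in $\cp(T)$ belongs to $T$. Hence $H_\iota=G$.
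\end{proof}

The compatible system attached to $\pi$ therefore satisfies parts (1) and (2) of Theorem~\ref{main}.

\section{Realization in cohomology}

\begin{theorem}[Shin]\label{shin}
Let $F'$ be a CM field of degree at least $4$ containing an imaginary quadratic field $E$, and let $\Pi$ be a RACSDC representation of $\GL_{27}(\A_{F'})$. Assume that, above each rational prime at which $F'$ or $\Pi$ ramifies, all places of $(F')^+$ split in $F'$. Then there are a smooth projective variety $Y/F'$, an algebraic Hecke character $\omega$ of $E$, and integers $a,b$ with the following property. For every $\iota$, the $G_{F'}$-module $H^a(Y_{\overline F},\Qbar_l(b))$ has a non-zero subrepresentation $U_\iota$ whose semisimplification is a sum of copies of $r_\iota(\Pi)\otimes\omega_\iota$.
\end{theorem}

This is \cite[Lemma~7.2 and Corollary~6.8]{Shin} for $\Pi^\vee$, in the form recorded in \cite[\S3.1]{BLGGTlp}. There $U_\iota$ is the sum of the multiplicity spaces of finitely many adelic representations in $H^{26}(\mathrm{Sh},\mathcal L)$, for a compact unitary Shimura variety $\mathrm{Sh}$ and an algebraic local system $\mathcal L$. By comparison with Betti cohomology, these adelic representations, viewed over $\C$, do not depend on $\iota$. Fix a sufficiently small level at which they all have invariant vectors. Then $Y$ is a fibre power of the universal abelian scheme at this level. Up to a Tate twist, its cohomology contains that of $\mathcal L$ as a direct summand \cite[p.~98]{HT}.

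\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $n$ be the product of the rational primes at which $F$ or $\pi$ ramifies. Choose primes
\[
l_1\equiv-1\ (\mathrm{mod}\ 8n),\qquad l_2\equiv-1\ (\mathrm{mod}\ 4l_1),\qquad l_3\equiv-1\ (\mathrm{mod}\ 4l_2),
\]
with $l_3\equiv1\bmod l_1$, and put $E_i=\Q(\sqrt{-l_i})$. The primes dividing $nl_3$ split in $E_1$, the prime $l_1$ splits in $E_2$, and $l_2$ splits in $E_3$. The base change $\Pi$ of $\pi$ to $F'=FE_1E_2E_3$ is cuspidal, since $27$ is odd. So Theorem~\ref{shin} applies, with $E=E_1$.

By Proposition~\ref{dense}, $r_\iota(\pi)$ is irreducible on every open subgroup of $G_F$. Any irreducible subrepresentation of $U_\iota$ is therefore isomorphic to $r_\iota(\pi)|_{G_{F'}}\otimes\omega_\iota$, whether or not $U_\iota$ is semisimple.

It remains to remove $\omega$ and return to $F$, which we do as in~\cite[\S5]{BCE}. Let $A$ be an elliptic curve with complex multiplication by $E$ over a finite extension $F''/F'$. Its $H^1$ is the sum of the realizations of two Hecke characters $\phi,\overline\phi$ whose product is a Tate character. Comparing infinity types, the base change of $\omega^{-1}$ to $F''$ equals $\phi^u\overline\phi{}^{u'}$ for some integers $u,u'$, up to a character of finite order. We kill the latter by enlarging $F''$. Then, for every $\iota$, the character $\omega_\iota^{-1}$ occurs in a fixed Tate twist of $H^m(A^m_{\overline F},\Qbar_l)$, where $m=|u-u'|$.

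Put $X'=Y_{F''}\times A^m$. By the K\"unneth formula, $r_\iota(\pi)|_{G_{F''}}$ embeds in $H^i(X'_{\overline F},\Qbar_l(j))$, for integers $i,j$ independent of $\iota$. Let $X$ be $X'$ regarded as a smooth projective variety over $F$. Its cohomology is induced from that of $X'$. Frobenius reciprocity gives a non-zero map $r_\iota(\pi)\to H^i(X_{\overline F},\Qbar_l(j))$, and this map is injective because $r_\iota(\pi)$ is irreducible.
\end{proof}

\section{A complement}

Potential automorphy gives a meromorphic continuation of the $L$-function of the system. Automorphy over $F$ gives more.

\begin{corr}
The $L$-function of the system in Theorem~\ref{main} is entire.
\end{corr}

\begin{proof}
By~\eqref{lgc} it is $L(s,\pi)$, which is entire because $\pi$ is cuspidal~\cite{GJ}.
\end{proof}

\end{document}
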